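\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Departure cumulants of all orders in critically loaded queues:\\
a counting law for the generalized BRAVO oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The output of a large finite queue is nearly Poissonian unless the load is close to critical. Near that load the variance dips (the BRAVO effect) and the third cumulant oscillates, and Bruderer conjectured that the higher cumulants oscillate as well. We prove this for all sufficiently high orders and count the oscillations. For the $M/M/1/K$ queue with any $K$, the $k$th cumulant changes sign $(\kappa+o(1))k$ times in every interval of loads, where $\kappa>0$ is determined by the motion of a branch point. A law of the same form holds in the critical window of width $1/K$, however $k$ and $K$ tend to infinity, and this window contains more than $3k/2$ sign changes. We also give closed formulas for all cumulants and their scaling functions, and we treat discouraged arrivals and multiple servers.
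\end{abstract}

\section{Introduction}

The current through a system driven at its boundaries carries information about the phase of the system. Its cumulants are known exactly for only a few models, most prominently exclusion processes~\cite{DL,LM}. A queue with a finite waiting space $K$ is an especially simple system of this kind. It passes from a nearly empty to a nearly full state as the load $\rho$ crosses the critical value $1$, and its current is the stream of departing customers.

Nazarathy and Weiss~\cite{NW} found that the variance-to-mean ratio of this stream drops to about $2/3$ at the critical load. The effect is called BRAVO (Balancing Reduces Asymptotic Variance of Outputs). It has since been analyzed, at the level of the variance, for many-server queues~\cite{DLN} and for thinned birth-death counts~\cite{DNW}. Bruderer~\cite{B} computed the first three cumulants of the $M/M/1/K$ queue and saw oscillations near $\rho=1$. He observed similar behavior numerically with discouragement and with several servers, and conjectured that the cumulants of higher order also oscillate.

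Two other lines of work bear on this conjecture. Lazarescu and Mallick~\cite{LM} obtained the growth $K^{k-2}$ of the $k$th cumulant, with the first few prefactors, on the shock line of the open exclusion process. They explained it by a random walker between two walls, which is the queue at $\rho=1$. The corresponding Brownian problem has been studied in~\cite{W,ZG,FKZ}. Separately, Berry~\cite{Berry} and Flindt et al.~\cite{F1,F2} pointed out that high derivatives of a generating function are governed by its nearest singularities. High cumulants should therefore oscillate in any parameter that rotates those singularities.

We use this mechanism. To turn it into a theorem one must identify the nearest singularities, exclude cancellations, and show that the load does rotate them. For the oscillations to be a feature of the phase transition, all this must hold uniformly as $K\to\infty$. We obtain the following results.
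\begin{itemize}
\item Equation~\eqref{allc} gives every cumulant of the $M/M/1/K$ queue, and Eq.~\eqref{fk} gives its scaling function in the critical window.
\item For each fixed $K$, the sign changes of the $k$th cumulant have an asymptotic density proportional to $k$, with positive mass in every interval of loads (Theorem~\ref{fixed} and Section~\ref{mm1fixed}).
\item In the critical window there is a limiting density, valid in every joint limit $k,K\to\infty$, whose total mass exceeds $3k/2$ (Theorem~\ref{window}).
\item The fixed-$K$ law extends to discouraged arrivals, and the window law extends to multiple servers (Theorem~\ref{modified}).
\end{itemize}

\section{Counting oscillations in queueing models}

\subsection{Cumulants and their singularities}

Consider a birth-death queue on $\{0,\dots,K\}$. The arrival rates are $\lambda_j=\rho\hat\lambda_j>0$ for $j<K$, the service rates are $\mu_j>0$ for $j\ge1$, and $\lambda_K=\mu_0=0$. To count departures, multiply the service transitions in the generator by $z=e^\xi$. The deformed generator is similar to the symmetric tridiagonal matrix with diagonal $-(\lambda_j+\mu_j)$ and off-diagonal $w\sqrt{\lambda_j\mu_{j+1}}$, where $w=e^{\xi/2}$. Its characteristic polynomial $P$ depends polynomially on $z$ and $\rho$.

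For real $\xi$ all eigenvalues are real and simple. The largest one, $\omega(\xi)$, generates the long-time cumulants per unit time~\cite{DL,B}:
\[
c_k=\partial_\xi^k\,\omega(\xi)\big|_{\xi=0}.
\]
We write $Z_k(I)$ for the number of sign changes of $c_k$ as the load parameter runs through $I$. Throughout, $I$ is a compact interval of positive length. The number $Z_k$ does not depend on the unit of time. Since $c_1>0$, the ratio $c_k/c_1$ plotted in~\cite{B} has at least $Z_k-1$ local extrema.

A singularity on the circle of convergence of a power series is called \emph{dominant}.

\subsection{A counting lemma}

Let $G(s,t)=\sum_k g_k(t)s^k$ be analytic near $s=0$ for $t$ near a real interval, and real for real arguments. Let $R(t)$ be its radius of convergence. Call a real point $t_0$ \emph{regular} if there are a complex neighborhood $V$ of $t_0$, a radius $R_1>R(t_0)$, and an analytic function $s_*(t)$ with $\im s_*>0$ and $|s_*(t_0)|=R(t_0)$, such that:
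\begin{itemize}
\item[(a)] for $t\in V$, $G$ continues analytically, with a uniform bound, to the disc $|s|<R_1$ cut radially outwards from $s_*(t)$ and $\overline{s_*(\bar t)}$;
\item[(b)] near $s_*$, $G$ is an analytic function of $t$ and $(1-s/s_*)^{1/p}$ for some integer $p$, and its lowest non-integer power $A(t)(1-s/s_*)^\alpha$ has $A(t_0)\ne0$;
\item[(c)] the argument $\varphi=\arg s_*$ satisfies $\varphi'(t_0)\ne0$.
\end{itemize}
The regular points form an open set.

\begin{lemma}\label{count}
Suppose that only countably many points are not regular, and that at each of them $\log R(t)=o(\log(1/|t-t_0|))$ as $t\to t_0$ through regular points. Then the number of sign changes of $g_k$ in $I$, divided by $k$, converges to
\begin{equation}\label{kappa}
\kappa(I)=\frac1\pi\int_I|\varphi'(t)|\,dt,\qquad 0<\kappa(I)<\infty .
\end{equation}
Suppose further that $G_n\to G$ uniformly near $\{0\}\times I$. Assume that at each regular point, (a) and (b) hold for all large $n$ with the same $V,R_1,p,\alpha$ and bound, and that $s_*$ and the analytic function in (b) converge uniformly. Then the coefficients of $G_n$ obey the same law as $k,n\to\infty$ in any manner.
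\end{lemma}

\begin{proof}
Near a regular point, push the contour in Cauchy's formula onto the cuts and onto a circle of radius just below $R_1$. Write the integral over its upper half as $A_k(t)s_*^{-k}k^{-\alpha-1}/\Gamma(-\alpha)$. The function $A_k$ is analytic in $t$. The standard Hankel-contour estimate~\cite[Ch.~VI]{FS} gives $A_k\to A$ uniformly on a complex neighborhood, so the derivatives converge too. For real $t$,
\[
g_k(t)=\frac{2|A_k|}{\Gamma(-\alpha)\,k^{\alpha+1}|s_*|^{k}}\cos(k\varphi-\arg A_k).
\]
The phase has derivative $k\varphi'+O(1)$. On a compact interval of regular points the zeros are therefore simple for large $k$, and there are $(k/\pi)\int|\varphi'|+O(1)$ of them.

Now let $t_0$ be non-regular. On some complex disc $|t-t_0|<\varrho$ we have $|g_k|\le M^k$ for $k\ge1$. Choose a short interval $J$ of regular points in $(t_0+\delta/2,t_0+\delta)$ and put $R_J=\max_JR$. For large $k$, the formula above gives a point $t_k\in J$ with $|g_k(t_k)|\ge(2R_J)^{-k}$. By Jensen's formula centered at $t_k$, the number of zeros within $\delta$ of $t_0$ is at most
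\[
k\,\frac{\log(2MR_J)}{\log(\varrho/4\delta)} .
\]
The fraction tends to zero with $\delta$. Enumerate the non-regular points in $I$, make the $i$th fraction smaller than $2^{-i}\epsilon$, and take a finite subcover. The covering intervals contain at most $\epsilon k$ zeros, and the rest of $I$ is regular. Letting $\epsilon\to0$ proves convergence to a finite limit~\eqref{kappa}, which is positive by (c).

For $G_n$ all these estimates are uniform in large $n$, and the corresponding arguments $\varphi_n$ converge to $\varphi$ together with their derivatives.
\end{proof}

\subsection{Queues of fixed size}

Let $z_1(\rho),z_2(\rho),\dots$ be the finitely many nonzero values of $z$ at which $P$ has a multiple root. They are branches of algebraic functions of $\rho$.

\begin{theorem}\label{fixed}
Assume that
\begin{itemize}
\item[\rm(H1)] in one of the limits $\rho\to0$ and $\rho\to\infty$, every $z_j$ tends to $0$ or to $\infty$;
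\item[\rm(H2)] no product $z_iz_j$, with $i=j$ allowed, is identically $1$.
\end{itemize}
Then for all but countably many $\rho$ the dominant singularities of $\omega(\xi)$ are a single conjugate pair $Re^{\pm i\varphi}$. For every $I\subset(0,\infty)$,
\[
\lim_{k\to\infty}\frac{Z_k(I)}k=\frac1\pi\int_I|\varphi'(\rho)|\,d\rho>0 .
\]
\end{theorem}

The proof is in Appendix~\ref{appA}. The two hypotheses are verified for specific queues below.

\section{Cumulants of $M/M/1/K$ queues}

Here $\lambda_j=\lambda$, $\mu_j=\mu$ and $\rho=\lambda/\mu$. We choose the unit of time so that $\lambda\mu=1$, and put
\[
d=K+1,\qquad \rho=e^{2b/d},\qquad \beta=b^2,\qquad \sigma=\tfrac12(\lambda+\mu)=\cosh(b/d).
\]
Bounded values of $b$ make up the \emph{critical window}.

\subsection{Closed formulas and scaling functions}

Let $U_n$ be the Chebyshev polynomials of the second kind, and put $x=(\sigma+\omega/2)/w$. The deformed generator has constant diagonal apart from its two corner entries. Expanding in these entries gives
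\begin{equation}\label{P}
P=w^dU_d(x)-2\sigma w^{d-1}U_{d-1}(x)+w^{d-2}U_{d-2}(x)
=w^K\big[\omega U_K(x)-(w-w^{-1})U_{K-1}(x)\big].
\end{equation}
With $g=U_{K-1}/U_K$, the eigenvalue equation is $\omega/2=\sinh(\xi/2)\,g\big((\sigma+\omega/2)e^{-\xi/2}\big)$. Lagrange inversion solves it:
\[
\omega=2\sum_{n\ge1}\frac{\sinh^n(\xi/2)}{n!}\,\partial_\sigma^{\,n-1}\big[g(\sigma e^{-\xi/2})^n\big].
\]
The rescaling $\sigma\mapsto\sigma e^{-\xi/2}$ is generated by $-\frac12\sigma\partial_\sigma$. Hence, for all $k$, $K$ and $\rho$,
\begin{equation}\label{allc}
c_k=2\sum_{n=1}^k\sum_{j=0}^n\frac{(-1)^j}{2^n\,j!\,(n-j)!}\;
\partial_\sigma^{\,n-1}\Big(\frac{n-2j-\sigma\partial_\sigma}2\Big)^{k}g(\sigma)^n .
\end{equation}
For example, $c_1=g$ and $c_2=(g-\sigma)g'$. At $\rho=1$ these equal $K/d$ and $K(2K+1)/(3d^2)$, as in~\cite{B}.

In the critical window set
\[
\xi=s/d,\qquad \omega=\xi+\Lambda/d^2,\qquad Q=q^2=\Lambda+\beta-s^2/4 .
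\]
Then $x=1+Q/(2d^2)+O(d^{-3})$, so $U_K(x)/d\to\sinh q/q$ and $U_K(x)-U_{K-1}(x)\to\cosh q$. Equation~\eqref{P} gives
\begin{equation}\label{F}
F_d:=d\,w^{-K}P\ \longrightarrow\ F:=\Lambda\,\frac{\sinh q}q+s\cosh q ,
\end{equation}
locally uniformly in $(s,\Lambda,b)\in\mathbb C^3$. At $s=0$ and real $b$ the root $\Lambda=0$ is simple. Call its continuation $\Lambda(s,b)$. By the implicit function theorem,
\begin{equation}\label{scal}
d^{\,2-k}c_k\ \longrightarrow\ f_k(b):=\partial_s^k\Lambda(0,b)\qquad(k\ge2),
\end{equation}
locally uniformly in $b$. With $h(Q)=q\coth q$, the equation $F=0$ reads $\Lambda=-s\,h(\beta-s^2/4+\Lambda)$. A second Lagrange inversion yields
\begin{equation}\label{fk}
f_k=k!\sum_{\substack{n+2j=k\\ n\ge1,\ j\ge0}}\frac{(-1)^{n+j}}{4^j\,n!\,j!}\;\partial_\beta^{\,n+j-1}h(\beta)^n .
\end{equation}
Thus $f_2=(h^2)'$, $f_3=-(h^3)''+\frac32h'$ and $f_4=(h^4)'''-3(h^2)''$. Their values at $b=0$ are $2/3$, $-1/30$ and $2/315$, in agreement with~\cite{LM}.

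For $q\neq0$, another form of $F=0$ is
\begin{equation}\label{expform}
(q+s/2)^2-\beta=e^{-2q}\big[(q-s/2)^2-\beta\big].
\end{equation}
For $|s|\le1$ and $b\to\infty$, one iteration from $q=b-s/2$ gives $\Lambda=-bs+s^2/2-2bs\,e^{s-2b}+O(e^{-2b})$. Hence $f_k\sim-2kb\,e^{-2b}$ for each $k\ge3$. So every cumulant of order $k\ge3$ takes negative values of order $K^{k-2}$ in the window. Since $f_4(0)>0$, the fourth cumulant already changes sign there for large $K$.

\subsection{Oscillations for every size of the waiting space}\label{mm1fixed}

We show that Theorem~\ref{fixed} applies for every $K\ge1$.

By~\eqref{P}, the equation $P=0$ is
\[
U_K(x)=\frac{2wxU_K(x)-(w-w^{-1})U_{K-1}(x)}{2\sigma}.
\]
Let $\sigma\to\infty$ with $w$ in a compact subset of $\mathbb C\setminus\{0\}$. Then $K$ roots $x$ approach the simple zeros of $U_K$ and the last root escapes to infinity. All roots are therefore simple, which proves (H1).

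For (H2), write $x=\cosh\chi$ and $u(x)=x-g(x)=\sinh\chi\coth d\chi$. This function satisfies
\[
u^2-x^2+1=U_K^{-2},\qquad (x^2-1)u'=xu-d\,U_K^{-2}.
\]
Put $C=\cosh(\xi/2)$ and $S=\sinh(\xi/2)$. For $z\ne1$ the eigenvalue equation is $Cx+Su=\sigma$, and a root is multiple when $C+Su'=0$.

Let $r=Sx+Cu$ and $\Delta=\sigma^2-1$. Then $x=C\sigma-Sr$ and $r^2-\Delta=U_K^{-2}\ne0$. Multiplying $C+Su'=0$ by $x^2-1$ gives
\begin{equation}\label{finiteK}
d\,(r^2-\Delta)+\sigma r=\Delta\coth(\xi/2).
\end{equation}
Differentiating the eigenvalue equation along a branch of multiple roots gives $r\,\partial_\rho\xi=2\,\partial_\rho\sigma$. If $z_iz_j\equiv1$, the two branches would thus have opposite values of $r$ and of $\coth(\xi/2)$. Adding their equations~\eqref{finiteK} would give $r^2=\Delta$, which is impossible. This proves (H2).

\subsection{Oscillations in the critical window}

From now on $I$ is an interval of values of $b$.

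\begin{theorem}\label{window}
For all $b$ outside a countable set, $\Lambda(\cdot,b)$ has exactly two dominant singularities $Re^{\pm i\varphi}$. If $k\to\infty$ and $K\to\infty$ in any manner, then
\[
\frac{Z_k(I)}k\ \longrightarrow\ \kappa_\infty(I)=\frac1\pi\int_I\Big|\frac{d\varphi}{db}\Big|\,db\in(0,\infty).
\]
The sign changes of $f_k$ obey the same law. Moreover, $\kappa_\infty([-B,B])>3/2$ for some finite $B$.
\end{theorem}

Thus, for all large $k$ and $K$, the cumulant $c_k$ changes sign more than $3k/2$ times in the range $|\log\rho|\le2B/(K+1)$. Combining the theorem with Section~\ref{mm1fixed} also gives a bound free of any condition on $K$. For each $I$ there are $\gamma>0$ and $k_0$ such that
\begin{equation}\label{uniform}
Z_k(I)\ge\gamma k\qquad\text{for all }K\ge1\text{ and all }k\ge k_0 .
\end{equation}
The next two subsections prove Theorem~\ref{window}. Since $F$ is even in $b$, we take $b\ge0$.

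\subsection{Motion of the branch points}

The equation $F=0$ is the characteristic equation of the Robin problem
\[
\psi''=Q\psi,\qquad \psi'(0)=(s/2+b)\psi(0),\qquad \psi'(1)=-(s/2-b)\psi(1).
\]
For real $s$ its roots are therefore real and simple, and $\Lambda(s,b)$ is the largest. For $s\ne0$ it is equivalent to
\[
E:=s^2/4+Q+s\,h(Q)-\beta=0 .
\]
For bounded $s$ and $\beta$ there are no roots on the circles $|q|=(n+\frac12)\pi$ with $n$ large. Hence no root escapes to infinity under continuation, and $\Lambda$ can be singular only at a multiple root. We call a multiple root an \emph{exceptional point}. By conjugation symmetry it suffices to consider $\im s>0$, and we write $\varphi=\arg s$.

Put $r=h+s/2$. At an exceptional point $E=0$ and $1+sh'=0$. Together with the Riccati equation $2Qh'=h+Q-h^2$, these give
\begin{equation}\label{rel}
Q=\beta-sr+\frac{s^2}4,\qquad
r^2-\beta=\frac{q^2}{\sinh^2q},\qquad
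s(r^2+r)=\beta(s+2),\qquad
h''=\frac{1+2r}{2Qs}.
\end{equation}
Here $Q\ne0$, since $Q=0$ would force $s=-3$. Because $s$ is not real, the second and third relations show that $r\ne0$ and $r\ne-\frac12$. Thus $E_s=r$ and $E_{QQ}=sh''$ are nonzero. Every exceptional point is therefore a simple square-root branch point, and it moves analytically with
\[
\dot s=1/r ,
\]
where the dot denotes $d/d\beta$.

The third relation bounds $rs$, and hence $Q$, when $s$ and $\beta$ are bounded. So in a bounded region the exceptional points stay away from the real axis and are finite in number for each $\beta$. For large $|s|$, the speed $1/|r|$ is bounded locally uniformly in $\beta>0$. Each exceptional point consequently lies on an analytic curve $s(\beta)$ defined for all $0<\beta<\infty$.

The third relation gives $2r=-1\pm\sqrt{1+4\beta+8\beta/s}$, with the principal square root. The sign is constant along a curve, and we call it the \emph{type}. The equation of motion becomes
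\begin{equation}\label{ode}
\frac{\dot s}s=\frac{X_\pm(s)}{2\beta},\qquad
X_\pm(s)=\frac{1\pm\sqrt{1+4\beta+8\beta/s}}{s+2}=\pm\int\frac{\nu_\pm(da)}{s+a}.
\end{equation}
The last form is Cauchy's formula. The jump across the cut shows that $\nu_-$ has density
\[
\frac{\sqrt{8\beta/a-1-4\beta}}{\pi(2-a)}\qquad\text{on}\quad 0<a<\frac{8\beta}{1+4\beta},
\]
and the pole at $s=-2$ gives $\nu_+=\nu_-+2\delta_2$. Both are \emph{positive} measures on $[0,2]$. Taking imaginary parts, we find
\[
\dot\varphi=\mp\frac{\im s}{2\beta}\int\frac{\nu_\pm(da)}{|s+a|^2},\qquad
\im\dot s=\pm\frac{\im s}{2\beta}\int\frac{a\,\nu_\pm(da)}{|s+a|^2}.
\]
Also, $\re\,(s+a)^{-1}$ is strictly decreasing in $\varphi$ on any circle $|s|=\mathrm{const}>a$. This gives three monotonicity properties.
\begin{itemize}
\item[(M1)] On a $+$ curve, $\dot\varphi<0$, $\im s$ increases, and $\im s+2\varphi$ decreases.
\item[(M2)] On a $-$ curve, $\dot\varphi>0$ and $\im s$ decreases.
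\item[(M3)] At fixed $\beta$ and fixed $|s|>2$, the radial speed $d|s|/d\beta$ is strictly decreasing in $\varphi$ for type $+$, and strictly increasing for type $-$.
\end{itemize}
The following facts about the curves are proved in Appendix~\ref{appB}.

\begin{lemma}\label{ends}
\begin{itemize}
\item[\rm(i)] As $\beta\to0$, each $-$ curve stays bounded. Each $+$ curve satisfies $|s|\to\infty$, $\varphi\to\pi$, $q=-s/2+O(\beta)$ and $s^2e^s/\beta\to-1$.
\item[\rm(ii)] Along any sequence of $+$ points with $b\to\infty$ and $|s|\le2b+O(1)$, we have $\varphi\to0$.
\item[\rm(iii)] As $b\to\infty$, each $\pm$ curve satisfies $s=\pm2b+\varepsilon+o(1)$ with $\re\varepsilon<0$. There is a number $\eta\in(6.9,5\pi/2)$ such that either $\im\varepsilon=\eta$ or $\im\varepsilon\ge\eta+2\pi$. Exactly one $+$ curve, denoted $s_1$, has $\im\varepsilon=\eta$.
\item[\rm(iv)] For all $b>0$, we have $\re s<2b$ on $+$ curves and $\re s<-2b$ on $-$ curves.
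\end{itemize}
\end{lemma}

\subsection{The dominant singularity}

\emph{Step 1: $R\le|s_1|$.} By (M1), (M2) and Lemma~\ref{ends}(iii), a $-$ curve has $\im s>\im\varepsilon$, while a $+$ curve has $\im\varepsilon-2\pi<\im s<\im\varepsilon$. So for every $\beta>0$, the point $s_1$ is the only exceptional point in the strip $0<\im s\le\eta$.

Take $\beta\le1$, $|\im s|\le\eta$ and $\re s\le-M$ with $M$ large. Rouch\'e's theorem applied to~\eqref{expform} gives exactly two roots in the disc $|q+s/2|<2$, and none on its boundary. For real $s$, Eq.~\eqref{expform} has no root with $q\ge2-s/2$, so the largest root is one of these two. It remains in the disc under continuation throughout the half-strip. For small $\beta$, Lemma~\ref{ends}(i) shows that these two roots are the ones that merge at $s_1$.

Thus $\Lambda$, continued vertically from the real point $\re s_1$, runs into the branch point $s_1$. This property persists for all $\beta>0$ by continuity, because the vertical segment never meets another exceptional point. A disc about the origin that contains $s_1$ also contains this segment. Hence $R\le|s_1|$.

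\medskip\noindent
\emph{Step 2: the counting law.} Fix $\beta>0$. On the closed disc $|s|\le R$, the branch $\Lambda$ is a simple root of $F$ except at finitely many dominant square-root points. Apply the implicit function theorem at the simple roots and the Weierstrass preparation theorem at the dominant points. By compactness, $\Lambda$ continues to a slightly larger cut disc.

This construction is stable under small locally uniform changes of $F$. In particular it is stable under complex changes of $b$, and under replacing $F$ by $F_d$ for large $d$. For nearby real $\beta$, the radius $R$ is the smallest modulus among these finitely many curves.

Suppose two curves have equal modulus on an interval. By analyticity they do so for all $\beta>0$, and by Lemma~\ref{ends}(i) they have the same type. For large $\beta$ their common modulus exceeds $2$, and their radial speeds agree, so by (M3) their arguments agree. They then have the same $s$, $r$ and $Q$, and are the same curve.

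Hence, outside a discrete subset of $0<\beta<\infty$, there is a single dominant pair. It has $\dot\varphi\ne0$ by (M1) and (M2), so these points are regular with $p=2$ and $\alpha=\frac12$. The radius $R\le|s_1|$ is locally bounded for $b\ne0$, and it is $O(\log(1/b))$ as $b\to0$ by Lemma~\ref{ends}(i). Lemma~\ref{count} now applies to $\Lambda$ and to the corresponding roots of $F_d$, whose Taylor coefficients are $d^{2-k}c_k/k!$ for $k\ge2$. This proves both limit laws.

\medskip\noindent
\emph{Step 3: the constant $3/2$.} The argument $\varphi_1$ of $s_1$ decreases from $\pi$ to $0$. Define $\beta_1<\beta_2$ by $\varphi_1(\beta_1)=3\pi/4$ and $\varphi_1(\beta_2)=\pi/2$.

By Lemma~\ref{ends}(i), as $\beta\to0$ the quantity $\im s_1+2\varphi_1$ tends to an odd multiple of $\pi$. Since $0<\im s_1<5\pi/2$, this multiple is $3\pi$. For $\beta_1\le\beta\le\beta_2$, (M1) therefore gives
\[
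\im s_1<3\pi-2\varphi_1<\eta\sin\varphi_1 .
\]
The last inequality holds at both endpoints because $\eta>6.9$, and in between by concavity of the sine. Thus $|s_1|<\eta$. All other exceptional points have modulus above $\eta$, so $s_1$ is dominant on $[\beta_1,\beta_2]$.

For $\beta\ge\beta_2$ we have $0\le\re s_1<2b$ and $\im s_1<\eta$. Every $-$ point has $\re s<-2b$ and $\im s>\eta$, and so lies farther from the origin than $s_1$. The dominant singularity is therefore of type $+$ for all $\beta\ge\beta_1$.

When dominance passes from one $+$ curve to another, their common modulus exceeds $\eta>2$, and the new curve has the smaller radial speed. By (M3), the dominant argument $\varphi$ jumps \emph{upwards}. Between jumps it decreases. It starts from $3\pi/4$ at $\beta_1$, and it tends to $0$ by Step~1 and Lemma~\ref{ends}(ii). Hence
\[
\int_{\beta_1}^\infty|\dot\varphi|\,d\beta\ge\frac{3\pi}4 .
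\]
The range $0<\beta<\beta_1$ adds a positive amount, and negative $b$ doubles the total. So $\kappa_\infty([-B,B])>3/2$ for large $B$, which completes the proof of Theorem~\ref{window}. \qed

\section{Discouraged arrivals and several servers}

Two modifications were examined numerically in~\cite{B}. The first is discouragement, $\lambda_j=\lambda e^{-\theta j/K}$. The second is the $M/M/m/K$ queue, with $\mu_j=\min(j,m)\mu$ and $\rho=\lambda/(m\mu)$.

\begin{theorem}\label{modified}
\begin{itemize}
\item[\rm(a)] The conclusion of Theorem~\ref{fixed} holds if $\hat\lambda_0,\dots,\hat\lambda_{K-1}$ are distinct, or if $\mu_1,\dots,\mu_K$ are distinct. This covers discouragement with any $\theta\ne0$, any $K$ and any number of servers, and also the $M/M/K/K$ queue.
\item[\rm(b)] For $M/M/m/K$ queues put $d=K-m+2$ and $\rho=e^{2b/d}$, and choose the time unit so that $\lambda m\mu=1$. If $d\to\infty$ and $m=o(d^2)$, then~\eqref{scal} and Theorem~\ref{window} hold with the same $f_k$ and $\kappa_\infty$.
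\end{itemize}
\end{theorem}

\begin{proof}
(a) Divide the symmetric tridiagonal matrix by $\rho$, and let $\rho\to\infty$ with $z$ bounded. It converges to the diagonal matrix with entries $-\hat\lambda_0,\dots,-\hat\lambda_{K-1},0$. If these are distinct, the eigenvalues are simple. Hence every $z_j$ tends to infinity, which gives both (H1) and (H2). For distinct service rates, let $\rho\to0$ instead.

(b) Let $D_n$ be the principal minor, on the states $0,\dots,n$, of the matrix whose determinant is $P$. Put $D_{-1}=1$, and write $D_n/D_{n-1}=\lambda z+v_n$ and $\delta=\omega-\lambda(z-1)$. The three-term recurrence for the minors becomes
\[
v_0=\delta,\qquad v_n=\delta+\frac{\mu_nv_{n-1}}{\lambda z+v_{n-1}}\qquad(1\le n\le m-1).
\]
For bounded $(s,\Lambda,b)$ we have $\delta=O(d^{-2})$. As long as $|v_{n-1}|\le1/d$, we also have $|\mu_n/(\lambda z+v_{n-1})|\le(n/m)e^{C/d}$ for a constant $C$. By induction,
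\[
|v_n|\le|\delta|\sum_{i\ge0}\exp\Big(\frac{Ci}d-\frac{i^2}{2m}\Big)=O\Big(\frac{\sqrt m}{d^2}\Big)=o(1/d).
\]
In particular $D_{m-2}\ne0$. Eliminating the states $0,\dots,m-2$ leaves the matrix of a single-server queue with $d$ states, with its first diagonal entry shifted by $v_{m-1}-\delta$. Let $P_1$ be the polynomial~\eqref{P} of that queue. Then
\[
\frac{P}{D_{m-2}}=P_1+(v_{m-1}-\delta)\,w^{d-1}\Big[U_{d-1}(x)-\frac\lambda wU_{d-2}(x)\Big].
\]
The bracket is $O(1)$, because $U_{d-1}-U_{d-2}=O(1)$, $U_{d-2}=O(d)$ and $\lambda/w=1+O(1/d)$. Hence $d\,w^{1-d}P/D_{m-2}\to F$ locally uniformly. This is the only property of $F_d$ used in proving~\eqref{scal} and Theorem~\ref{window}.
\end{proof}

\section{Conclusions}

The high departure cumulants of the $M/M/1/K$ queue oscillate for every size of the waiting space, and the number of sign changes grows linearly with the order. By~\eqref{uniform}, every fixed part of the critical window contains linearly many of them, uniformly in $K$. There the cumulants have size $K^{k-2}$, and their profiles are the explicit functions~\eqref{fk}. The same profiles and the same density of sign changes describe multi-server queues with $m=o((K-m)^2)$. In this sense the generalized BRAVO effect proposed in~\cite{B} is established.

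Some questions remain open. The count is asymptotic in $k$ and we give no explicit threshold $k_0$, so it does not show that each individual low order changes sign. The constant $3/2$ is only a lower bound. We have not verified (H2) for a fixed $M/M/m/K$ queue with $1<m<K$ and no discouragement; for that model our result concerns large waiting spaces. Finally, the agreement with~\cite{LM} at $b=0$ suggests that $f_k$ also describes the open exclusion process near its shock line, but we have not proved this.

\appendix

\section{Proof of Theorem~\ref{fixed}}\label{appA}

We verify the hypotheses of Lemma~\ref{count} for $G=\omega(\xi)$ and $t=\rho$. The function $\omega$ can be singular only at the \emph{candidates} $\log z_j(\rho)+2\pi i l$, $l\in\mathbb Z$. No candidate is real, and for real $\rho$ the conjugate of a candidate is again a candidate. Outside a finite set of loads, the candidates are distinct and analytic in $\rho$.

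\medskip\noindent
\emph{Bound on $R$.} Let $L=\max_j\big|\log|z_j|\big|$, with $L=0$ if there is no $z_j$. The off-diagonal part of the tridiagonal matrix has simple eigenvalues. So near $w=\infty$ every eigenvalue is single-valued in $w$ and is $O(w)$. It follows that $\omega$ is $4\pi i$-periodic in the half-plane $\re\xi>L$.

If $R>L+4\pi$, then $\omega$ is analytic in the whole strip $|\im\xi|<3\pi$, and periodicity extends it to an entire function. It is then holomorphic in $w\ne0$, bounded near $0$, and $O(w)$ at infinity. Hence $\omega=\gamma(w-1)$ for some $\gamma$. The limit $w\to\infty$ shows that $\gamma$ is a fixed multiple of $\sqrt\rho$. The limit $w\to0$ gives $\gamma=\min_j(\lambda_j+\mu_j)$, which is piecewise linear in $\rho$. These agree for only finitely many $\rho$.

For all other loads $R\le L+4\pi$. The $z_j$ are algebraic, so $L=O(\log(1/|\rho-\rho_0|))$ near any $\rho_0>0$. This gives the growth condition in Lemma~\ref{count}.

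\medskip\noindent
\emph{Relations between candidates.} The following argument is an elementary case of Ostrowski's theorem on algebraic relations between integrals~\cite{O}. Continue the candidates in the complex $\rho$-plane to the limit named in (H1). There each has the form $n\log\rho+A$, where $n\ne0$ is rational and $A$ is a convergent Puiseux series. The logarithm is transcendental over such series. So any polynomial identity among candidates also holds with $\log\rho$ treated as an indeterminate.

Suppose $|\xi_1|=|\xi_2|$ on an interval, that is, $\xi_1\bar\xi_1=\xi_2\bar\xi_2$. Unique factorization gives $\xi_2=\gamma\xi_1$ or $\xi_2=\gamma\bar\xi_1$, where $\gamma$ is a ratio of two of the numbers $n$. Thus $\gamma$ is real and of modulus one. Hypothesis (H2) excludes $\gamma=-1$, so $\xi_2$ equals $\xi_1$ or $\bar\xi_1$.

Similarly, suppose $\arg\xi_1$ is constant on an interval. Then $\bar\xi_1=\gamma\xi_1$ with $|\gamma|=1$, and again $\gamma$ must be real. The case $\gamma=1$ would make $\xi_1$ real, and $\gamma=-1$ contradicts (H2). So no candidate has constant argument.

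\medskip\noindent
\emph{Regularity.} Discard the finitely many loads already excluded. Discard also the countably many loads at which two distinct, non-conjugate candidates have equal modulus. At any remaining load the circle of convergence carries exactly one conjugate pair of candidates.

Near each candidate $\xi_j$, the discriminant of $P$ vanishes only on the smooth curve $\xi=\xi_j(\rho)$. The local monodromy is therefore independent of $\rho$, and each eigenvalue is an analytic function of $\rho$ and $(\xi-\xi_j(\rho))^{1/p}$ for some $p$. So the candidates inside the disc, at which $\omega$ is unbranched, stay unbranched for nearby complex $\rho$. The dominant pair stays branched. This gives (a), and the expansion in (b) with $A\not\equiv0$. Discarding the countably many zeros of $A$ and $\varphi'$ leaves only regular points, and Lemma~\ref{count} applies. \qed

\section{Proof of Lemma~\ref{ends}}\label{appB}

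(i) On a $-$ curve $\re r\le-\frac12$, so $|\dot s|\le2$ and the curve stays bounded. On a $+$ curve, a finite limit point at $\beta=0$ would be an exceptional point with $r=0$, which is impossible. So $|s|\to\infty$. By (M1), as $\beta$ decreases $\im s$ stays bounded and $\varphi$ increases, so $\varphi\to\pi$.

Now $r=O(\beta)$, and the first relation in~\eqref{rel} gives $q=-s/2+O(\beta)$ for a suitable sign of $q$. The second relation becomes $-\beta(1+o(1))=s^2e^s(1+o(1))$.

\medskip\noindent
(ii) Take exceptional points of either type with $b\to\infty$ and $|s|\le2b+O(1)$. Put $\tau=rs/(2\beta)$. By~\eqref{rel},
\[
\tau^2=\frac{s^2}{4\beta}+o(1),\qquad
\frac Q\beta=(1-\tau)^2+o(1),\qquad
2\beta(1-\tau)=\frac{s\,q^2}{\sinh^2q}.
\]
Suppose $\tau\to\tau_0\ne1$ along a subsequence. Then $|\tau_0|\le1$, so $\re(1-\tau_0)>0$ and $|\re q|$ grows linearly in $b$. In the last equation the right side tends to zero while the left side diverges. This contradiction shows that $\tau\to1$.

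Hence $|s|\sim2b$. It follows that $r\sim\pm b$ and $s\sim\pm2b$, according to type. This proves (ii). It also shows that $|s|\to\infty$ along every curve as $b\to\infty$.

\medskip\noindent
(iii) Along a curve we now have $r\sim\pm b$ and $ds/db=2b/r\to\pm2$. Differentiating $1+sh'=0$ and using~\eqref{rel} gives
\[
\frac{d\log Q}{db}=\frac{4b}{rs(1+2r)}=O(b^{-2}).
\]
So $Q$ tends to a finite limit $Q_\infty\ne0$, and $h'(Q_\infty)=0$ because $h'=-1/s$. The difference $r^2-\beta=h^2-Q$ stays bounded, so $r=\pm b+o(1)$. Therefore
\[
s=2r-2h=\pm2b+\varepsilon+o(1),\qquad \varepsilon=-2h(Q_\infty).
\]

The equation $h'=0$ is $\sinh2q=2q$ with $q\ne0$, and then $\varepsilon=-1-\cosh2q$. There are no solutions on the axes, so up to symmetry $2q=x+iy$ with $x,y>0$. The equation reads
\[
\sinh x\cos y=x,\qquad \cosh x\sin y=y .
\]
Thus $y=2\pi n+t$ with $0<t<\pi/2$. The first equation makes $x$ an increasing function of $t$, and the second then becomes
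\[
(2\pi n+t)\cot t=x\coth x .
\]
The left side decreases in $t$ and the right side increases. There is no solution for $n=0$, because $t\cot t<1<x\coth x$. For each $n\ge1$ there is exactly one solution $t_n$, and it increases with $n$. At $t=\pi/4$ we have $x<2$ and $x\coth x<3<9\pi/4$, so $t_1>\pi/4$.

At these solutions
\[
\re\varepsilon=-1-y\cot y<0,\qquad |\im\varepsilon|=\sqrt{y^2-\sin^2y}.
\]
The value $\eta$ for $n=1$ lies between $\sqrt{(9\pi/4)^2-1}>6.9$ and $5\pi/2$. The expression $\sqrt{(2\pi n+t)^2-\sin^2t}-2\pi n$ increases in both $n$ and $t$, so the remaining values are at least $\eta+2\pi$.

Exactly one critical point $Q_\infty$ of $h$ has $\im\varepsilon=\eta$. Near it, the $+$ points with large $b$ are the solutions of
\[
h'(Q)=-\frac1{2b\sqrt{1+(h^2-Q)/b^2}-2h}.
\]
The right side is analytic in $Q$ and $1/b$, and vanishes at $1/b=0$. Since $h''(Q_\infty)=1/(2Q_\infty)\ne0$, the implicit function theorem gives exactly one such curve.

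\medskip\noindent
(iv) By~\eqref{ode},
\[
\frac{ds}{db}=\pm\frac1b\int\frac{s}{s+a}\,\nu_\pm(da),\qquad
\re\frac s{s+a}=1-a\re\frac1{s+a}.
\]
On the line $\re s=2b$ with $\im s>0$, this real part exceeds its value at $s=2b$. A $+$ curve on that line therefore has $d\re s/db>2X_+(2b)=2$.

On the line $\re s=-2b$, the real part is less than its value at $s=-2b$, provided $0<a<2b$. This range carries $\nu_-$, because $8\beta/(1+4\beta)\le2b$. A $-$ curve on that line therefore has $d\re s/db>-2X_-(-2b)$. Here $X_-(-2b)$ equals $1$ for $b\ge\frac12$ and $b/(1-b)$ for $b\le\frac12$, so the derivative exceeds $-2$.

In both cases $\re s\mp2b$ can cross zero only upwards. It is negative for large $b$ by (iii), so it is negative for all $b>0$. \qed

\end{document}
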